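\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\setlist{nosep,leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ztwo}{\mathbb Z/2}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{A Dichotomy for $\Ztwo$-Harmonic One-Forms\\
beyond the Collapsed Seifert Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

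\begin{document}
\maketitle

\begin{abstract}
Sun proved that a Seifert fibered rational homology sphere over $S^2$ with at
most three exceptional fibers has no nonzero $\Ztwo$-harmonic one-form for
sufficiently collapsed connection metrics.  He conjectured that every
non-Haken hyperbolic rational homology sphere also has a metric without such
forms.  We extend his theorem to all circle-invariant metrics, with no
collapsing.  We then prove his conjecture for all Dehn fillings of
once-punctured torus bundles: such a manifold has a metric with no nonzero
$\Ztwo$-harmonic one-form if and only if it is irreducible and non-Haken.
This gives infinitely many hyperbolic examples, among them all non-Haken
hyperbolic surgeries on the figure-eight knot.
\end{abstract}

\section{Introduction}

A $\Ztwo$-harmonic one-form is a harmonic one-form that is defined only up to
sign and may branch along its zero set.  Taubes found these forms as limits
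of divergent $\mathrm{SL}_2(\C)$ connections and developed their regularity
theory~\cite{Taubes}.  Call a Riemannian metric \emph{form-free} if it admits
no nonzero $\Ztwo$-harmonic one-form.  We ask which closed oriented
three-manifolds have a form-free metric.

Two existence theorems limit the possible answers.  By
He--Wentworth--Zhang~\cite[Corollary~1.4]{HWZ}, a reducible or Haken manifold
has no form-free metric.  By Chen--He~\cite[Theorem~1.5]{ChenHe}, every closed
oriented three-manifold, even $S^3$, has some metric that is not form-free.
A vanishing theorem therefore needs both a topological hypothesis and a good
choice of metric.

Positive Ricci curvature is one good choice, by the Weitzenb\"ock formula.
Sun~\cite{Sun} found another by collapsing the fibers of a Seifert fibration,
and so obtained a form-free metric on every irreducible non-Haken Seifert
manifold.  By geometrization, only the non-Haken hyperbolic manifolds remain.
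Sun conjectured that each of them has a form-free
metric~\cite[Conjecture~1.5]{Sun}.  We know of no hyperbolic manifold for
which this had been verified.

\paragraph{Geometric setup.}
We consider two families.  In the first, $Y$ is a closed oriented
three-manifold with an effective, locally free circle action, and the
quotient map is $\pi:Y\to B=S^2(\alpha_1,\ldots,\alpha_r)$.  Every invariant
metric can be written
\[
  g=\pi^*h+\kappa^2\eta^2,
\]
with $h$ an orbifold metric, $\eta$ a connection form, and $\kappa$ a
positive function on $B$.  It is a \emph{connection metric} if $\kappa$ is
constant.  Sun's main theorem~\cite[Theorem~1.1]{Sun} says that $g$ is
form-free if $b_1(Y)=0$, $r\le3$, and $\kappa$ is a constant below a threshold
depending on $h$ and $\eta$.  No condition on $\kappa$ is needed.

\begin{theorem}\label{thm:seifert}
Suppose that $b_1(Y)=0$, and let $g$ be any $S^1$-invariant metric on $Y$.
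\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\Ztwo$-harmonic one-form on $(Y,g)$ is pulled back from $B$.
\item If $r\le3$, then $g$ is form-free.
\item If $g$ is a connection metric, its nonzero $\Ztwo$-harmonic one-forms
  are exactly the forms $\pi^*\operatorname{Re}\sqrt q$, where $q$ is a
  nonzero holomorphic orbifold quadratic differential on $B$.
\end{enumerate}
\end{theorem}

The forms in (iii) were constructed in~\cite{HMT,HeParker} and
\cite[Theorem~1.3]{Sun}; the new assertion is that there are no others.
Part~(ii) is false for $r\ge4$ by~\cite[Proposition~1.2]{Sun}, and it is
false without invariance by the theorem of Chen--He.

For the second family, let $\varphi\in\mathrm{SL}_2(\Z)$ and let $N_\varphi$ be
the bundle over the circle with monodromy $\varphi$ whose fiber is a torus
minus an open disk.  Write $N_\varphi(s)$ for its Dehn filling along a slope
$s$.

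\begin{theorem}[Main theorem]\label{thm:main}
For every $\varphi$ and every $s$, the manifold $N_\varphi(s)$ has a form-free
metric if and only if it is irreducible and non-Haken.
\end{theorem}

This family contains every double cover of $S^3$ branched over a closed
three-braid.  It also contains the surgeries on the figure-eight knot.  These
are all irreducible, and are Haken only for the slopes $0$ and
$\pm4$~\cite[Chapter~4]{Thurston}.

\begin{corollary}
The $p/q$ surgery on the figure-eight knot has a form-free metric if and only
if $p/q\notin\{0,4,-4\}$.  In particular, the $1/n$ surgeries with $|n|\ge2$
give infinitely many hyperbolic integral homology spheres with form-free
metrics.
\end{corollary}

\paragraph{Methods and earlier work.}
Theorem~\ref{thm:seifert} adapts Bochner's observation that an ordinary
harmonic one-form on a closed manifold has constant pairing with a Killing
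field~\cite{Bochner}.  A closed hyperbolic manifold has no circle action, but
$N_\varphi(s)$ has metrics with an approximate Killing field, obtained by
stretching the base circle.  Forms for these metrics converge to a path of
quadratic differentials on the fibers.  The passage to an adiabatic limit
follows Sun, and we use his uniform version of Taubes's H\"older estimate.
We analyze the path through strip decompositions~\cite{Strebel} and periods,
in the spirit of Hubbard--Masur~\cite{HM}.  It turns out to trace one of the
edge paths by which Floyd--Hatcher~\cite{FH} classify incompressible surfaces
in $N_\varphi$.

\paragraph{What remains of the conjecture.}
We do not prove Sun's conjecture for all non-Haken hyperbolic manifolds.  The
compactness argument below does not depend on the genus of the fiber.  The
identification of the limit with an incompressible surface does: it uses
that, in genus one, the limiting differential on each fiber is determined by
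one complex parameter.

\section{Invariant metrics and the strategy for the main theorem}

\subsection{Proof of Theorem~\ref{thm:seifert}}

We use the definition in~\cite[Section~2.1]{Sun}.  Thus $Z$ is a closed proper
subset, $I$ is a flat Euclidean line bundle on its complement, and $v$ is a
nowhere vanishing, closed and coclosed $I$-valued one-form.  The norm $|v|$
extends continuously by zero over $Z$, and $\nabla v\in L^2_{\mathrm{loc}}$.
Finally, $\int_{B_R(x)}|v|^2\le CR^{3+\epsilon}$ for some $C,\epsilon>0$, all
$x\in Z$, and all small $R$.  We view $v$ as a continuous section of the
cotangent bundle modulo $\pm1$, and call a local choice of sign a
\emph{branch}.

Two elementary facts will recur.  A continuous nonnegative function that is
subharmonic where it is positive is subharmonic everywhere.  A continuous
function that is holomorphic off its zero set is holomorphic everywhere
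(Rad\'o's theorem).

\begin{lemma}\label{lem:killing}
Let $v$ be a $\Ztwo$-harmonic one-form and $\zeta$ a Killing field.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On a closed connected manifold, $|v(\zeta)|$ is constant and
  $\Lie_\zeta v=0$ off $Z$.
\item Let $W$ be a compact connected domain with smooth nonempty boundary, to
  which $\zeta$ is tangent.  If $v(\zeta)$ has no zero on $\partial W$, then
  it has no zero on $W$.  Hence $v$ has a smooth branch on all of $W$ with
  $v(\zeta)>0$.
\end{enumerate}
In \textup{(ii)}, $v$ and $\zeta$ need only be defined near $W$.
\end{lemma}

\begin{proof}
Put $u=v(\zeta)$.  Off $Z$, Cartan's formula gives $du=\Lie_\zeta v$, so
$d^*du=\Lie_\zeta d^*v=0$.  The function $|u|$ is continuous, vanishes on
$Z$, and is harmonic where it is positive.  It is therefore subharmonic.  On
a closed manifold it is constant, which gives (i).

For (ii), take the branch with $u>0$ near $\partial W$, and let $\nu$ be the
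outward normal.  The flow of $\zeta$ preserves $\nu$ and the area form of
$\partial W$.  Thus the nonnegative measure $\Delta|u|$ gives $W$ the mass
\[
  \int_{\partial W}du(\nu)=\int_{\partial W}(\Lie_\zeta v)(\nu)
  =\int_{\partial W}\zeta\bigl(v(\nu)\bigr)=0.
\]
So $|u|$ is harmonic on $W$, and it is positive by the minimum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seifert}]
Let $v$ be a nonzero $\Ztwo$-harmonic one-form and let $\xi$ generate the
action.  By Lemma~\ref{lem:killing}, $|v(\xi)|$ is constant.  If the constant
were positive, the branch with $v(\xi)>0$ would be a nonzero ordinary harmonic
one-form, contrary to $b_1(Y)=0$.  Thus $v(\xi)=0$ and $\Lie_\xi v=0$ off $Z$.
Since $|v|$ is continuous and is constant along orbit segments outside $Z$,
the set $Z$ is invariant.  Hence $v=\pi^*\beta$, where $\beta$ is a continuous
two-valued form in each uniformizing disk of $B$, invariant under the local
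group.  This is (i).

Off the zeros of $\beta$, the equations for $v$ become $d\beta=0$ and
$d_h^*(\kappa\beta)=0$.  In a conformal uniformizing coordinate $z$, write
$\beta=\operatorname{Re}(w\,dz)$.  The equations give
$|\bar\partial w|\le C|d\log\kappa|\,|w|$.  Therefore $q=w^2dz^2$ is a
continuous orbifold quadratic differential, and the $(0,1)$-form
\[
  A=\bar\partial q/q\quad\text{on }\{q\ne0\},\qquad A=0\quad\text{on }\{q=0\},
\]
is bounded in uniformizing charts.  We remove $A$ as in the Carleman
similarity principle.  In the coordinate $y=z^\alpha$ at a cone point, its
coefficient is $O(|y|^{1/\alpha-1})$.  So $A\in L^p(\CP^1)$ for some $p>2$.
As $H^{0,1}(\CP^1)=0$, we can solve $\bar\partial\sigma=A$ with
$\sigma\in W^{1,p}\subset C^0$.  By Rad\'o's theorem, $e^{-\sigma}q$ is a
nonzero holomorphic orbifold quadratic differential.

Such differentials are the quadratic differentials on $\CP^1$ with at most
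simple poles at the $r$ cone points~\cite[Lemma~2.1]{Sun}, that is, the
sections of $\mathcal O(r-4)$.  Hence $r\ge4$, which proves (ii).  If $\kappa$
is constant, then $A=0$ and $q$ itself is holomorphic.  Conversely,
$\pi^*\operatorname{Re}\sqrt q$ is $\Ztwo$-harmonic for every nonzero
holomorphic $q$~\cite[Section~2.1]{Sun}.  This proves (iii).
\end{proof}

\begin{remark}
The collapsing hypothesis also disappears for nonorientable bases.  The
manifolds in \cite[Proposition~1.4(ii)]{Sun} are doubly covered by rational
homology spheres fibering over $S^2$ with
$r\le2$~\cite[Section~3.4]{Sun}.  Forms pull back, so every metric whose lift
is circle-invariant is form-free.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Assume that $|\tr\varphi|>2$.  Put $N=N_\varphi$ and $M=N_\varphi(s)$, and
assume that $b_1(M)=0$.  In particular, $s$ is not the slope of the fiber.

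\paragraph{The metrics.}
Write $\varphi=\pm\varphi_+$, where $\varphi_+$ has positive eigenvalues.
Identify $\R^2$ with $\C$ so that the eigenlines are the coordinate axes, and
let $\Lambda\subset\C$ be the image of $\Z^2$.  Set
\[
  A_t=\varphi_+^{-t},\qquad \Lambda_t=A_t\Lambda,\qquad
  \Sigma_t=(\C/\Lambda_t)\setminus\{0\}.
\]
We mark $\Lambda_t$ by $A_t$.  The marked lattices $X_t$ then move along a
geodesic of the hyperbolic plane $\mathbb H$, the axis of $\varphi$.  The deck
transformation $(z,t)\mapsto(\pm z,t+1)$ of the family $\{\Sigma_t\}$ acts on
the marking by $\varphi$.

Choose $\varepsilon>0$ so that the disk $|z|\le10\varepsilon$ embeds in every
$\C/\Lambda_t$, and write $z=\varepsilon e^{-\rho+i\theta}$ on it.  Let $h_t$
be $|dz|^2$ times a fixed function of $|z|$, chosen so that
$h_t=d\rho^2+d\theta^2$ for $\rho\ge-1$ and $h_t=|dz|^2$ outside
$\{\rho>-2\}$.  Lift $d/dt$ to the vector field
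$d/dt+\chi\,\dot A_tA_t^{-1}z$, where the radial cutoff $\chi$ is zero for
$\rho\ge-1$ and one outside $\{\rho>-2\}$.  This field is deck invariant.  Its
flow identifies the family with $\Sigma\times\R$, and we denote it by
$\partial_t$.  We take $N$ to be the quotient of the complement of
$\{\rho>0\}$.  For $0<\delta\le1$, give $N$ the metric
\[
  g_\delta=h_t+\delta^{-2}dt^2,\qquad\text{and put}\quad \xi=\delta\,\partial_t.
\]

The torus $T=\partial N$ is flat.  Let $E_1,E_2$ be a parallel orthonormal
frame on $T$ with $E_1$ tangent to the closed geodesics of slope $s$, and let
$2\pi L$ be their length.  Choose a smooth concave function $f$ on an interval
$[0,\rho_1]$, with $f=1$ on $[0,1/\delta]$ and $f=(\rho_1-\rho)/L$ near
$\rho_1$.  Collapsing the circles of slope $s$ in $\{\rho_1\}\times T$ turns
$[0,\rho_1]\times T$ into a solid torus $V$ with the smooth metric
\[
  d\rho^2+f^2(E^1)^2+(E^2)^2 .
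\]
This extends $g_\delta$ to $M=N\cup V$.  Write $T_\rho=\{\rho\}\times T$, and
let $V_\rho\subset V$ be the solid torus that it bounds.  The region
$0\le\rho\le1/\delta$ is identified with the corresponding part of the ends of
the fibers.  The construction has three properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $V$ we have $\operatorname{Ric}\ge0$, and every parallel field on $T$
  extends to a Killing field.  In particular $\xi$ extends to $M$.
\item The tensor $\Lie_\xi g_\delta$ vanishes for $\rho\ge-1$ and has norm at
  most $C\delta$, while $\operatorname{vol}(N)\le C/\delta$.
\item For suitable signs, $E_1-\xi\to0$ and $E_2-\partial_\theta\to0$ as
  $\delta\to0$.
\end{enumerate}
Property (c) holds because $s$ is not the slope of the fiber.

\paragraph{The limit.}
Suppose that $\delta_n\to0$ and that $v_n$ is a $\Ztwo$-harmonic one-form on
$(M,g_{\delta_n})$ with $\sup|v_n|=1$.  A \emph{period} of a two-valued form on
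$\Sigma$ is its integral over a loop that avoids its zeros and along which it
has a single-valued branch.  The next four propositions are proved in
Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:limit}
Along a subsequence, locally uniformly on $\Sigma\times\R$,
\[
  v_n(\xi)\longrightarrow0,\qquad
  v_n|_{\Sigma_t}\longrightarrow\beta_t=\pm\operatorname{Im}\sqrt{q_t}.
\]
Here $q_t$ is a holomorphic quadratic differential on $\Sigma_t$ with at most a
double pole at the puncture.  The family is continuous, deck invariant, and not
identically zero.  If a loop defines a period of $\beta_{t_0}$, then the period
of $\beta_t$ over that loop is constant, up to sign, for $t$ near $t_0$.
\end{proposition}

\begin{proposition}\label{prop:pole}
After multiplying all the $v_n$ by one positive constant,
\[
  q_t=(\wp_t(z)-\lambda_t)\,dz^2,
\]
where $\wp_t$ is the Weierstrass function of $\Lambda_t$ and $\lambda_t\in\C$ is
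continuous in $t$.  There is $\rho_0>0$ such that
$\beta_t(\partial_\theta)\ne0$ on $\{\rho\ge\rho_0\}$ for all $t$, and $v_n$ has
a smooth branch on all of $V_{\rho_0}$ for large $n$.
\end{proposition}

The vertices of the \emph{Farey graph} are the primitive vectors of $\Lambda$
up to sign, or equivalently the slopes of essential arcs in $\Sigma$.  Two
vertices span an edge if they form a basis.  An edge path $\gamma=(a_i)_{i\in\Z}$
is \emph{minimal} if successive edges are distinct and do not lie in a common
triangle.  It is \emph{invariant} if $a_{i+k}=\varphi a_i$ for some $k\ge1$.

Consider the foliation $\ker\beta_t$.  A \emph{band} is a maximal open strip of
nonsingular leaves that run from the puncture back to the puncture.  Let
$\omega_a(t)$ be the transverse measure of the leaves of slope $a$ in bands.

\begin{proposition}\label{prop:path}
There are a minimal invariant edge path $\gamma=(a_i)$ and increasing times
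$t_i$, with $t_{i+k}=t_i+1$, such that $\omega_{a_i}>0$ on $[t_{i-1},t_i]$.
At time $t_i$ there are exactly two bands, of slopes $a_i$ and $a_{i+1}$.
\end{proposition}

Floyd and Hatcher attach a surface $S_\gamma\subset N$ to each invariant path.
It has one saddle for each edge.  Between saddles it meets each fiber in two
parallel straight arcs of slope $a_i$.  The saddle for $\{a_i,a_{i+1}\}$ lies in
the square obtained by cutting the fiber along arcs of these two slopes.  It
exchanges arcs parallel to one pair of sides for arcs parallel to the other
pair, and it has one boundary arc at each corner.  See
also~\cite[Section~3.1]{Segerman} for this description.

\begin{proposition}\label{prop:slope}
The filling slope $s$ is the slope of $\partial S_\gamma$.
\end{proposition}

The remaining input consists of two theorems from three-manifold topology.

\begin{theorem}[{Floyd--Hatcher~\cite[Theorem~1.1]{FH}}]\label{thm:FH}
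Let $|\tr\varphi|>2$.  Every closed orientable incompressible surface in
$N_\varphi$ is boundary parallel.  If $\gamma$ is a minimal invariant path, then
$S_\gamma$, or the frontier of its regular neighborhood when it is one-sided,
is incompressible and boundary incompressible.
\end{theorem}

\begin{theorem}[{Culler--Gordon--Luecke--Shalen~\cite[Theorem~2.0.3]{CGLS}}]
\label{thm:CGLS}
Let $N$ be a compact orientable irreducible three-manifold whose boundary is an
incompressible torus, with $b_1(N)=1$.  If $s$ is a boundary slope, then one of
the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N(s)$ is Haken;
\item $N(s)$ is a connected sum of two nontrivial lens spaces;
\item $N$ contains a closed incompressible surface that remains incompressible
  in $N(s')$ whenever $s'$ has intersection number greater than one with $s$;
\item $N$ fibers over the circle with planar fiber of boundary slope $s$.
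\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by~\cite[Corollary~1.4]{HWZ}.  Conversely, let
$M=N_\varphi(s)$ be irreducible and non-Haken, so that $b_1(M)=0$.  If
$|\tr\varphi|\le2$, then $N_\varphi$ is a graph manifold and $M$ is not
hyperbolic.  By geometrization $M$ is Seifert fibered, and it has a form-free
metric by~\cite[Theorem~1.1 and Proposition~1.4]{Sun}.

Let $|\tr\varphi|>2$.  We claim that $g_\delta$ is form-free for all small
$\delta$.  Otherwise Propositions~\ref{prop:limit}--\ref{prop:slope} and
Theorem~\ref{thm:FH} show that $s$ is a boundary slope.  Since $1$ is not an
eigenvalue of $\varphi$, we have $b_1(N)=1$, and Theorem~\ref{thm:CGLS}
applies.  Cases (i) and (ii) contradict the hypothesis on $M$.  Case (iii)
contradicts Theorem~\ref{thm:FH}, and case (iv) contradicts $b_1(M)=0$.
\end{proof}

\section{Proofs of the propositions}\label{sec:proofs}

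\subsection{The proof of Proposition~\ref{prop:limit}}

We quote one regularity result.  It is due to Taubes~\cite{Taubes}, and the
uniform statement is~\cite[Lemma~3.2]{Sun}.

\begin{lemma}\label{lem:holder}
Fix a $C^\infty$-precompact family of uniformly equivalent metrics on a ball,
and a compact subset $K$ of its interior.  There is a constant $C$ such that
$\||v|\|_{C^{0,1/3}(K)}\le C$ for every one-form $v$ with $|v|\le1$ that is
$\Ztwo$-harmonic for a metric in the family.
\end{lemma}

It follows that these forms are equicontinuous as sections of the cotangent
bundle modulo $\pm1$.  Indeed, given $\epsilon>0$, consider a ball about $x$ of
radius a small multiple of $\epsilon^3$.  If $|v(x)|\le\epsilon$, then
$|v|\le2\epsilon$ on the ball.  Otherwise $v$ has no zero there, and interior
elliptic estimates apply to a branch.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We drop the index $n$ when possible, and put $u=v(\xi)$.

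\emph{Step 1: the approximate Killing estimate.}
Off $Z$ we have $\Lie_\xi v=du$.  Applying $\Lie_\xi$ to $d{*}v=0$ gives
\[
  d^*(du+\Xi v)=0,
\]
where the endomorphism $\Xi$ satisfies $|\Xi|\le C|\Lie_\xi g_\delta|$.  Test
this equation against $\operatorname{sign}(u)(|u|-\epsilon)_+$, a Lipschitz
section of $I$ with compact support in $M\setminus Z$.  The Cauchy--Schwarz
inequality gives $\int_{\{|u|>\epsilon\}}|du|^2\le\int|\Xi v|^2$.  Let
$\epsilon\to0$.  Since $du=0$ almost everywhere on $\{u=0\}\setminus Z$,
property (b) yields
\begin{equation}\label{eq:killing}
  \int_{M\setminus Z}|du|^2\,d\mathrm{vol}_{g_\delta}\le C\delta .
\end{equation}
The same truncation shows that $|u|\in W^{1,2}(M)$, with Dirichlet integral
at most $C\delta$.

\emph{Step 2: compactness.}
Put $\tau=t/\delta$ and write $v=\beta+u\,d\tau$, with $\beta$ a form on the
fibers.  Regard $w=(\beta,u)$ as a section of $T^*\Sigma\oplus\R$ modulo sign.
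Fix a compact set $K\subset\Sigma$ and a compact interval of times $t$.  On
balls of fixed size, the metrics $h_{\delta\tau}+d\tau^2$ form a precompact
family.  By Lemma~\ref{lem:holder}, the sections $w_n(\cdot,t)$ are
equicontinuous on $K$, uniformly in $t$.

Off $Z$ we have $|\partial_tw|\le C\delta^{-1}|du|$.  The distance modulo sign
between $w(x,t)$ and $w(x,t')$ is at most the integral of $|\partial_tw|$ over
the part of the segment outside $Z$.  If the segment meets $Z$, this is seen
by integrating from each end to the nearest zero.  As
$d\mathrm{vol}=\delta^{-1}dA\,dt$, estimate~\eqref{eq:killing} gives
\[
  \int_K\operatorname{dist}\bigl(w(x,t),w(x,t')\bigr)^2dA
  \le C|t-t'|\,\delta^{-1}\int_{M\setminus Z}|du|^2\le C|t-t'|.
\]
Together with equicontinuity in $x$, this gives equicontinuity in $(x,t)$.  A
subsequence therefore converges locally uniformly on $\Sigma\times\R$ to a
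continuous, deck invariant limit $(\beta_t,u_t)$ of norm at most one.  By (a)
and the Weitzenb\"ock formula, $|v_n|^2$ is subharmonic on $V$.  It therefore
attains its maximum on $N$, and the limit is not zero.

Fix $t_0$ and a point where $(\beta_{t_0},u_{t_0})\ne0$.  On a fixed small
ball in the coordinates $(x,\tau-t_0/\delta_n)$, branches of $v_n$ converge
uniformly, hence smoothly, to $\beta_{t_0}+u_{t_0}d\tau$.  This form is
independent of $\tau$ and harmonic for $h_{t_0}+d\tau^2$.  Thus, near the
point,
\begin{equation}\label{eq:limit}
  d_\Sigma u_{t_0}=0,\qquad d_\Sigma\beta_{t_0}=d_\Sigma^*\beta_{t_0}=0 .
\end{equation}
The continuous function $|u_t|$ on $\Sigma$ is locally constant where it is
nonzero.  It is therefore a constant $m(t)$.

\emph{Step 3: the function $m$ vanishes.}
On the annulus $[0,1]\times\R/\Z$, define
\[
  \bar u_n(y,t)=\frac1{2\pi}\int_0^{2\pi}|u_n|(y/\delta_n,\theta,t)\,d\theta .
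\]
The change of variables $(\rho,\tau)\mapsto(y,t)$ is a dilation, so it
preserves two-dimensional Dirichlet integrals.  By~\eqref{eq:killing}, the
Dirichlet integral of $\bar u_n$ is at most $C\delta_n$.  The Poincar\'e and
trace inequalities show that $\bar u_n(0,\cdot)$ differs from a constant by a
function tending to zero in $L^2$.  But $\bar u_n(0,t)\to m(t)$ uniformly.
Hence $m$ is constant.

If $m>0$, then $v_n(\xi)$ has no zero on $N$ for large $n$.  By
Lemma~\ref{lem:killing}(ii), it has no zero on $V$ either.  The branch with
$v_n(\xi)>0$ is then a nonzero ordinary harmonic one-form on $M$, contrary to
$b_1(M)=0$.  So $m=0$.

\emph{Step 4: the differentials and their periods.}
Define $q_t$ by $\beta_t=\pm\operatorname{Im}\sqrt{q_t}$.  It is continuous,
and by~\eqref{eq:limit} it is holomorphic off its zeros.  By Rad\'o's theorem
it is holomorphic on $\Sigma_t$.  It is bounded in the cylindrical metric, so
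its pole has order at most two.

Finally, let a loop $\Gamma$ define a period of $\beta_{t_0}$.  There is an
interval $J$ about $t_0$ such that, for large $n$, the form $v_n$ has a
nowhere vanishing branch over $\Gamma\times J$.  This branch is closed, so its
integral over $\Gamma\times\{t\}$ is independent of $t\in J$.  Now let
$n\to\infty$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:pole}}

\begin{proof}
Near the puncture, $q_t$ is $(dz/z)^2$ times a uniformly bounded holomorphic
function of $z$.  Hence
\[
  \beta_t\longrightarrow\pm\bigl(c(t)\,d\rho+b(t)\,d\theta\bigr)
  \qquad(\rho\to\infty)
\]
uniformly in $t$, with $|b|$ and $|c|$ continuous.  Where $b(t)\ne0$, a small
circle around the puncture has period $\pm2\pi b(t)$.  By
Proposition~\ref{prop:limit}, $|b|$ is locally constant on that set.  It is
therefore a constant, which we call $b$.

If $b>0$, choose $\rho_0$ so that $\beta_t(\partial_\theta)\ne0$ on
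$\{\rho\ge\rho_0\}$ for all $t$.  By (c), $v_n(E_2)$ has no zero on
$T_{\rho_0}$ for large $n$.  Lemma~\ref{lem:killing}(ii) then provides a smooth
branch of $v_n$ on $V_{\rho_0}$ with $v_n(E_2)>0$.  If $b=0$, take $\rho_0=1$.

We show next that $c=0$.  Off $Z$, the stress-energy tensor
$P=v\otimes v-\frac12|v|^2g_\delta$ is divergence free.  The field
$X=f\partial_\rho$ is smooth on $V$, and $\nabla X$ is $f'$ times the
projection onto $E_2^\perp$.  Hence
\[
  \Div\bigl(P(X)\bigr)=-f'\,v(E_2)^2 .
\]
The divergence theorem applies across $Z$: a cutoff depending on
$|v|/\epsilon$ produces an error at most $C\epsilon\int|\nabla v|$, which
tends to zero for fixed $n$.  Let $\langle\,\cdot\,\rangle_\rho$ denote the
mean over $T_\rho$.  For $\rho\le1/\delta$, integration over $V_\rho$ gives
\begin{equation}\label{eq:stress}
  \langle v(\partial_\rho)^2\rangle_\rho
  =\langle v(E_1)^2+v(E_2)^2\rangle_\rho
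  -\int_\rho^{\rho_1}\langle v(E_2)^2\rangle_{\rho'}\,(-2ff')\,d\rho' .
\end{equation}
The weight $-2ff'$ is nonnegative and has integral one.

Fix $\rho\ge\rho_0$.  We claim that the last integral in~\eqref{eq:stress} has
lower limit at least $b^2$ as $n\to\infty$.  This is trivial if $b=0$.  If
$b>0$, use the branch found above.  It is closed, so
$\partial_\rho\bigl(v(E_2)\bigr)=E_2\bigl(v(\partial_\rho)\bigr)$, and
$\langle v(E_2)\rangle_{\rho'}$ is independent of $\rho'\ge\rho_0$.  This mean
tends to $b$, and the claim follows from the Cauchy--Schwarz inequality.

Now let $n\to\infty$ in~\eqref{eq:stress}, using (c) and $v_n(\xi)\to0$.  We
obtain
\[
  \langle\beta(\partial_\rho)^2\rangle_\rho
  \le\langle\beta(\partial_\theta)^2\rangle_\rho-b^2 .
\]
Letting $\rho\to\infty$ gives $\int_0^1c(t)^2dt\le0$.  Thus $c=0$.

Suppose that $b=0$.  Then $q_t/dz^2$ is an elliptic function with at most one
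simple pole, so it is constant.  Hence $\beta_t$ is a translation invariant
form on the torus.  Its class in $H^1(\Sigma;\R)/\{\pm1\}$ is continuous in
$t$, and locally constant where it is nonzero.  It is nonzero for some $t$, so
it is a nonzero constant.  Deck invariance now says that $\varphi$ has
eigenvalue $\pm1$, a contradiction.

Therefore $b>0$.  After division of the forms by $b$, the elliptic function
$q_t/dz^2$ has a single pole, with leading term $z^{-2}$.  It equals
$\wp_t-\lambda_t$, and $\lambda_t$ is continuous because $q_t$ is.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:path}}

We begin with two lemmas about a single differential $q=(\wp-\lambda)dz^2$,
for a marked lattice $X\in\mathbb H$ and $\lambda\in\C$.  The foliation is
$\ker\operatorname{Im}\sqrt q$.  The first lemma is a case of the usual strip
decomposition~\cite{Strebel}.

\begin{lemma}\label{lem:bands}
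There are finitely many bands, of total width $\pi$, and each side of a band
contains a zero of $q$.  The leaves in a band are essential arcs, and different
bands have different slopes.  The vector of widths $\omega=(\omega_a)$ depends
continuously on $(X,\lambda)$.  The central leaf of the band of slope $a$
passes through the half period $a/2$.
\end{lemma}

\begin{proof}
In the flat metric $|q|$, the end is a cylinder of circumference $2\pi$ whose
generators are leaves.  Cut it off along a closed geodesic $C$.  Only finitely
many leaves entering through $C$ run into a zero.  Since the remaining surface
has finite area, almost every leaf entering through $C$ returns to $C$.  The
returning leaves start from open intervals of $C$, and their length is
constant on each interval.  No such interval is all of $C$, because the surface
is not an annulus or a M\"obius band.  The leaf from an endpoint of a maximal
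interval must meet a zero, since otherwise it too would return.  So there are
finitely many intervals.  Each band accounts for two of them, and the widths
sum to $\pi$.

All cone angles exceed $2\pi$.  By Gauss--Bonnet, a leaf and an arc of $C$
cannot bound a disk.  For the same reason, the rectangle between two leaves of
equal slope contains no zero, so these leaves lie in one band.

A closed substrip of a band avoids the zeros, and it persists with nearly the
same width under a small change of $(X,\lambda)$.  Each $\omega_a$ is therefore
lower semicontinuous.  As the sum is constant, $\omega$ is continuous in the
$\ell^1$ norm.

Finally, $z\mapsto-z$ preserves the foliation and every slope.  It therefore
preserves each band, exchanges its two ends, and fixes a point of its central
leaf.  On a lift of this leaf running from $0$ to $a$, the involution is
$z\mapsto a-z$, so the fixed point is $a/2$.
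\end{proof}

We identify the Farey graph with the set of vectors $\omega$ of total weight
$\pi$ supported on a vertex or on an edge.  An edge $e=\{a,a'\}$ also
determines a geodesic in $\mathbb H$, consisting of the lattices in which $a$
and $a'$ are orthogonal.  These geodesics cut $\mathbb H$ into ideal triangles.
Let $Q(e)$ be the open ideal quadrilateral with diagonal $e$, formed by the two
adjacent triangles.  The \emph{color} of $e$ is the half period $(a+a')/2$
modulo the lattice.  Each triangle has one edge of each of the three colors.

The differential $q$ has two simple zeros, unless $\lambda=\wp(z_0)$ for a
nonzero half period $z_0$.  In that case it has a double zero at $z_0$.

\begin{lemma}\label{lem:double}
Suppose that $q$ has a double zero at $z_0$.  If $X\in Q(e)$ for an edge $e$ of
color $z_0$, then $\omega$ lies in the interior of $e$.  Otherwise $\omega$ is a
vertex.
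\end{lemma}

\begin{proof}
Put $x=\wp(z)$, and let $x_1=\wp(z_0),x_2,x_3$ be the finite branch values.
Then
\[
  \sqrt q=\pm\frac{dx}{2\sqrt{(x-x_2)(x-x_3)}} .
\]
Thus the leaves project to branches of the confocal hyperbolas with foci $x_2$
and $x_3$.  Two of these curves degenerate to rays, each starting at one focus
and pointing away from the other.  If $x_1$ is on neither ray, the curve
through $x_1$ divides the plane into two regions, each of which lifts to a
band.  If $x_1$ is on a ray, the complement of that ray lifts to a single band.
So there is one band if $x_1,x_2,x_3$ are collinear and $x_1$ is not the middle
point, and there are two bands otherwise.

The three branch values are collinear exactly when the lattice has an
orthogonal basis $a,a'$.  The middle value is then $\wp((a+a')/2)$.  Hence
there is one band precisely on the Farey geodesics whose color is not $z_0$.
The complement of these geodesics is the disjoint union of the $Q(e)$ with $e$
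of color $z_0$.  On each such $Q(e)$, the pair of slopes is constant by
Lemma~\ref{lem:bands}.  On the diagonal $e=\{a,a'\}$, the two rays lift to the
straight arcs of slopes $a$ and $a'$.  The pair is therefore $\{a,a'\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
The path $\omega(t)$ is continuous and satisfies
$\omega(t+1)=\varphi\,\omega(t)$.  Let $D$ be the closed set of times at which
$q_t$ has a double zero.

\emph{Step 1: $\omega$ is locally constant off $D$.}
Let $t_0\notin D$, and remove small disks around the two zeros of $q_{t_0}$.
For $t$ near $t_0$, each disk contains one simple zero of $q_t$, and every
period of $\beta_t$ is represented by a loop outside the disks.  The loops
there with trivial sign monodromy form a finitely generated group.  By
Proposition~\ref{prop:limit}, all periods of $\beta_t$ lie in one countable
group $\Pi\subset\R$ for $t$ near $t_0$.

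If $\omega_a(t)>0$, join zeros on the two sides of the band by a path inside
it.  Follow this path, circle the second zero, return, and circle the first.
The resulting loop has period $\pm2\omega_a(t)$.  So the continuous function
$\omega_a$ takes values in $\frac12\Pi$ near $t_0$, and is constant there.

The set $D$ is nonempty, since $\varphi$ preserves no finite nonempty set of
slopes.  Every complementary interval thus has an endpoint in $D$.  By
Lemma~\ref{lem:double} and continuity, $\omega(t)$ lies in the Farey graph for
all $t$.

\emph{Step 2: the time spent in an edge.}
For an edge $e$, put $I_e=\{t:X_t\in Q(e)\}$.  Since $Q(e)$ is convex and $X_t$
is a geodesic, $I_e$ is empty or an open interval.  Let $J=(t_-,t_+)$ be a
component of the set of times at which $\omega$ is in the interior of $e$.  It
is bounded because $\varphi e\ne e$.  We claim that
\begin{equation}\label{eq:interval}
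  J=I_e .
\end{equation}
Indeed, $\omega(t_\pm)$ is a vertex, so $\omega$ is not constant on any
subinterval of $J$ ending at $t_\pm$.  By Step~1, $t_\pm$ is a limit of times
in $D\cap J$.  By Lemma~\ref{lem:double}, these times lie in $I_e$, and the
double zero at each of them is at the color of $e$.  By continuity, the same
half period is a double zero at time $t_\pm$.  As $\omega(t_\pm)$ is a vertex,
Lemma~\ref{lem:double} shows that $t_\pm\notin I_e$.  Both $t_-$ and $t_+$ are
therefore endpoints of $I_e$, which proves~\eqref{eq:interval}.

\emph{Step 3: the edge path.}
By~\eqref{eq:interval}, $\omega$ enters each edge at most once, and the
intervals $I_e$ of the edges it enters are pairwise disjoint.  They are locally
finite, since a bounded geodesic segment meets finitely many $Q(e)$.  Between
these intervals $\omega$ rests at a vertex.  During each of them it either
crosses $e$ or returns to the vertex from which it started.  Some edge is
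crossed, because $\varphi$ fixes no vertex.  The crossed edges, in order, form
an invariant edge path $\gamma=(a_i)$ with no repeated edge.

Suppose that successive edges $e,e'$ of $\gamma$ lie in one triangle.  The
geodesic $X_t$ meets both $Q(e)$ and $Q(e')$.  It must pass through the
interior of their common triangle, which separates the rest of $Q(e)$ from the
rest of $Q(e')$.  Then $I_e\cap I_{e'}\ne\varnothing$, a contradiction.  So
$\gamma$ is minimal.

Choose $t_i\in I_{\{a_i,a_{i+1}\}}$ with $t_{i+k}=t_i+1$.  On $[t_{i-1},t_i]$,
the point $\omega(t)$ is either $a_i$ or an interior point of an edge at $a_i$.
Hence $\omega_{a_i}>0$ there.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:slope}}

\begin{proof}
Truncate the fibers at $\rho=\rho_0$, and work on the universal cover of
$T_{\rho_0}$, with coordinates $(\theta,t)\in\R^2$.  For large $n$, take the
branch of $v_n$ on $V_{\rho_0}$ with $v_n(\partial_\theta)>0$ on the boundary.
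Its pullback to the plane is $dH_n$ for a function $H_n$.  Its periods define a
homomorphism $p_n:\pi_1(T_{\rho_0})\to\R$.  Since $s$ bounds a disk in
$V_{\rho_0}$,
\begin{equation}\label{eq:ps}
  p_n(s)=0 .
\end{equation}
Let $\ell$ be the deck transformation $\theta\mapsto\theta+2\pi$.  Then
$p_n(\ell)\to2\pi$.  We shall compute the limit of $p_n$ on a second class and
compare it with the corresponding data for $S_\gamma$.

\emph{Step 1: labels for endpoints.}
Let $\mathcal R$ be the universal cover of the circle of rays in
$\Lambda\otimes\R$, and write $\vartheta\mapsto\vartheta+\pi$ for the half
turn.  The maps $A_t$ identify $\mathcal R$ with the $\theta$-line at time $t$,
continuously in $t$.  The deck group acts on $\mathcal R$ by lifts of powers of
$\varphi$.

The lifted endpoints of a straight arc of slope $a$ are labeled by the points
of $\mathcal R$ over $\pm a$.  Isotopy extends this labeling to every simple arc
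of slope $a$.  There is no ambiguity: in the universal cover of the fiber, the
label of one endpoint is determined by the boundary line containing the other.
The labeling is equivariant, and for disjoint arcs of different slopes it
respects the order on the $\theta$-line.

Choose $\vartheta_0$ over $\pm a_0$.  Define $\vartheta_i$ over $\pm a_i$ by
requiring $\vartheta_i<\vartheta_{i+1}<\vartheta_i+\pi$.  A deck transformation
$\mu_1$ that raises $t$ by one satisfies $\mu_1\vartheta_i=\vartheta_{i+k}+j\pi$
for an integer $j$ independent of $i$.  Thus $\mu=\mu_1^2\ell^{-j}$ raises $t$
by two and takes $\vartheta_0$ to $\vartheta_{2k}$.

\emph{Step 2: the periods of $v_n$.}
Fix $0\le i\le2k$.  For $t\in[t_{i-1},t_i]$, let $\Gamma_t$ be the central leaf
of the band of slope $a_i$.  It passes through the half period $a_i/2$, so it
varies continuously with $t$.  Let $y_t$ and $y_t'$ be its lifted endpoints with
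labels $\vartheta_i$ and $\vartheta_i+\pi$.  For large $n$, the form $v_n$ has
no zero on the rectangle swept out by the $\Gamma_t$.  Take the branch on this
rectangle that equals $dH_n$ along the side $y_t$.  It equals $-dH_n$ along the
side $y_t'$, because $d\theta$ induces opposite coorientations at the two ends
of a leaf.  Orient $\Gamma_t$ from $y_t$ to $y_t'$.  By Stokes's theorem,
\[
  R_n^i=H_n(y_t)+H_n(y_t')+\int_{\Gamma_t}v_n
\]
is independent of $t\in[t_{i-1},t_i]$.  The integral tends to zero as
$n\to\infty$, since $\Gamma_t$ is a leaf of $\beta_t$.

Evaluate $R_n^i$ and $R_n^{i+1}$ at time $t_i$.  The ends of the two bands
alternate around the boundary, and their widths sum to $\pi$.  Consecutive
endpoints of the two central leaves are thus separated by transverse measure
$\pi/2$.  It follows that
\[
  R_n^{i+1}-R_n^i\longrightarrow\pi .
\]
On the other hand, equivariance gives $R_n^{2k}-R_n^0=2p_n(\mu)$.  Hence
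$p_n(\mu)\to k\pi$.  As $\ell$ and $\mu$ span $H_1(T;\mathbb Q)$, the $p_n$
converge to a homomorphism $p$ with
\begin{equation}\label{eq:p}
  p(\ell)=2\pi,\qquad p(\mu)=k\pi,\qquad p(s)=0,
\end{equation}
the last equality by~\eqref{eq:ps}.

\emph{Step 3: the boundary of $S_\gamma$.}
The curves $\partial S_\gamma$ lift to disjoint graphs over the $t$-axis.
Number them by consecutive integers in the order of increasing $\theta$.  Deck
transformations shift the numbering, and this defines a homomorphism $p_S$ to
$\Z$ whose kernel is generated by the slope of $\partial S_\gamma$.  Each fiber
meets $\partial S_\gamma$ in four points, so $p_S(\ell)=4$.

While the arcs of $S_\gamma$ have slope $a_i$, the direction $\vartheta_i$ lies
between two consecutive graphs, numbered $m_i$ and $m_i+1$.  The corner of the
square between $\vartheta_i$ and $\vartheta_{i+1}$ contains exactly one boundary
arc of the next saddle.  So the graph just after $\vartheta_i$ becomes the graph
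just before $\vartheta_{i+1}$, and $m_{i+1}=m_i+1$.  Therefore
$p_S(\mu)=m_{2k}-m_0=2k$.

Comparison with~\eqref{eq:p} gives $p=\frac\pi2p_S$.  Hence $p_S(s)=0$, and $s$
is the slope of $\partial S_\gamma$.
\end{proof}

\end{document}
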